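\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Rimp}{R^\star_{\mathrm{imp}}}
\newcommand{\Rmiss}{R^\star_{\mathrm{miss}}}
\newcommand{\Dmiss}{\Delta_{\mathrm{miss}}}
\newcommand{\Dimp}{\Delta_{\mathrm{imp/miss}}}
\newcommand{\nb}{\Vert\beta^\star\Vert^2}

\title{Three test vectors: a short proof of the bias bounds for naive imputation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
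Replacing missing inputs by zero biases linear prediction. Ayme, Boyer, Dieuleveut and Scornet showed that, in a Gaussian random features model, this bias is small both in very low and in high dimension. Their proof treats the two regimes by different methods, and rests on a moment formula for a pseudo-inverse and on an external bound for random resolvents. This paper derives their full theorem from one identity and the Cauchy--Schwarz inequality, applied with three explicit test vectors. The argument is self-contained, and it sharpens the high-dimensional upper bound.
\end{abstract}

\section{Introduction}

When some inputs of a regression problem are missing, the cheapest remedy is to fill them with a constant and to train as usual. With a universally consistent learner, nothing is lost asymptotically \citep{josse2019}. A linear predictor, however, generally remains biased \citep{lemorvan2020}. For data missing completely at random (MCAR), \citet{ayme2023} identified this bias with that of ridge regression.

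\citet{ayme2024} then followed the bias as the number $d$ of features varies, in a random features model with a fixed latent dimension $p$. Their main result, Theorem~2.3, covers both sides of $p$. For $d\ll p$, imputation adds little to the loss already caused by the missing entries. For $d\gg p$, the total loss is of order $p/d$ at a fixed missing rate. We give a simpler proof of this theorem.

\paragraph{Related work - the original proof}
The proof of \citet{ayme2024}, the only one we know of, starts from the ridge identity and then splits in two. In low dimension, it evaluates a shrunken least-squares predictor and optimizes the shrinkage. This requires the expected squared Frobenius norm of a random pseudo-inverse, computed after \citet{cook2011}. In high dimension, a singular value decomposition turns the bias into the trace of a resolvent, which is bounded by Lemma~2 of \citet{mourtada2022}. That lemma uses in turn an additional sample, exchangeability, the Sherman--Morrison formula and matrix convexity.

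We keep three ingredients of this proof: the averaging over rotations, the exchangeability of the weights, and the mean of an inverse chi-squared variable. The resolvent formula for the risk also comes from it, and our third test vector appears there as a column of the pseudo-inverse.

\paragraph{Related work - linear receivers}
Bounding $x^\top A^{-1}x$ from below with a trial vector is a classical device of signal processing \citep{capon1969}. Our second and third test vectors are the matched filter and the decorrelator of multiuser detection, the usual points of comparison for the optimal linear receiver \citep{tse1999,verdu1999}. \citet{jindal2011} combine such a comparison with an inverse chi-squared moment to obtain finite-size bounds for wireless networks. What we add is the observation that this device gives every bound of the imputation theorem, with its exact constants.

\paragraph{Contributions}
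\begin{itemize}
\item We write the risk of zero imputation in two ways, as an increasing and as a decreasing function of an expected quadratic form in the inverse of a single matrix. A single inequality then bounds the risk from both sides.
\item We deduce all the statements of \citet[Theorem~2.3]{ayme2024}. The proof needs no pseudo-inverse, singular value decomposition, rank-one update or matrix convexity, and the two benchmark risks are rederived as well.
\item The upper bound that replaces the lemma of \citet{mourtada2022} is sharper than the original one, and holds in every dimension.
\end{itemize}

\textbf{Notations.} We write $[d]=\{1,\dots,d\}$ and $t_+=\max(t,0)$. The norm $\Vert\cdot\Vert$ is Euclidean, and $e$ is a fixed unit vector of $\R^p$.

\section{One inequality covers low and high dimensions}\label{sec:main}

\subsection{Setting}

The model is that of \citet{ayme2024}. The random variables $Z$, $\epsilon$, $W_1,\dots,W_d$, $P_1,\dots,P_d$ introduced below are mutually independent.

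\paragraph{Random features}
The inputs and the output are driven by the same latent vector $Z\sim\mathcal N(0,I_p)$.

\begin{assumption}[Gaussian random features]\label{ass:X}
For $j\in[d]$, $X_j=Z^\top W_j$, where $W_j$ is uniform on the unit sphere of $\R^p$.
\end{assumption}

\begin{assumption}[Latent linear model]\label{ass:Y}
$Y=Z^\top\beta^\star+\epsilon$, with $\beta^\star\in\R^p$ fixed and $\epsilon\sim\mathcal N(0,\sigma^2)$.
\end{assumption}

\paragraph{Missing data}
The entry $X_j$ is available only when $P_j=1$.

\begin{assumption}[MCAR pattern]\label{ass:P}
Each $P_j$ is a Bernoulli variable with mean $\rho\in(0,1]$.
\end{assumption}

\paragraph{Imputation}
The imputed input has coordinates $\tilde X_j=P_jX_j$. Given the weights $\bW=(W_1,\dots,W_d)$, three risks are compared:
\begin{align*}
R^\star(d)&=\inf_f\ \E\big[(Y-f(X))^2\mid\bW\big],\\
\Rmiss(d)&=\inf_f\ \E\big[(Y-f(\tilde X,P))^2\mid\bW\big],\\
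\Rimp(d)&=\inf_{\theta\in\R^d}\E\big[(Y-\tilde X^\top\theta)^2\mid\bW\big],
\end{align*}
where $f$ ranges over measurable functions. The cost of the missing entries and the further cost of imputing them are
\[
\Dmiss(d)=\E\big[\Rmiss(d)-R^\star(d)\big],\qquad
\Dimp(d)=\E\big[\Rimp(d)-\Rmiss(d)\big].
\]

\subsection{Theoretical analysis}

We first record the two benchmarks \citep[Propositions~2.1 and~2.2]{ayme2024}. All proofs are in Appendix~\ref{app:proofs}.

\begin{propo}\label{prop:bench}
Under Assumptions~\ref{ass:X}--\ref{ass:P}, with $B=\sum_{j=1}^dP_j$,
\[
\E R^\star(d)=\sigma^2+\Big(1-\frac dp\Big)_+\nb,\qquad
\E\Rmiss(d)=\sigma^2+\E\Big[\Big(1-\frac Bp\Big)_+\Big]\nb .
\]
In particular, if $d<p$, then $\E\Rmiss(d)=\sigma^2+\frac{p-\rho d}{p}\nb$ and $\Dmiss(d)=(1-\rho)\frac dp\nb$.
\end{propo}

For $\rho<1$, the risk after imputation is governed by the positive definite matrix
\[
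A=(1-\rho)I_p+\rho\sum_{j=1}^dW_jW_j^\top .
\]

\begin{propo}\label{prop:exact}
Under Assumptions~\ref{ass:X}--\ref{ass:P} with $\rho<1$, we have $\E\Rimp(d)=\sigma^2+r(d)\nb$, where
\begin{equation}\label{eq:two}
r(d)=(1-\rho)\,\E\big[e^\top A^{-1}e\big]
=1-\frac{\rho d}{p}\,\E\big[W_1^\top A^{-1}W_1\big].
\end{equation}
\end{propo}

The two quadratic forms in \eqref{eq:two} carry opposite signs. A lower bound on the first is a lower bound on the risk, and a lower bound on the second is an upper bound on the risk. Hence we never have to bound an inverse from above, which was the role of the resolvent lemma in the original proof.

To state the theorem, set
\[
c_k=\frac{\rho(k-1)}{p-\rho(k-1)-2},\qquad k\in[p-1].
\]
The denominator is positive unless $k=p-1$ and $(1-\rho)(p-2)=0$. In that case the original bounds are indeterminate, and we adopt their strongest reading, $c_k=0$.

\begin{theorem}\label{thm:main}
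Suppose that Assumptions~\ref{ass:X}--\ref{ass:P} hold. If $d<p$, then
\begin{align}
\E\Rimp(d)-\sigma^2&\le\min_{k\in[d]}\Big\{\frac{p-\rho k}{p}+(1-\rho)\,c_k\,\frac kp\Big\}\nb,\label{eq:low}\\
\Dimp(d)&\le(1-\rho)\,c_d\,\frac dp\,\nb=c_d\,\Dmiss(d).\label{eq:lowdelta}
\end{align}
If $d\ge p$, then $\E\Rimp(d)-\sigma^2=\Dimp(d)+\Dmiss(d)$ and
\begin{equation}\label{eq:high}
\frac{(1-\rho)p}{\rho d+(1-\rho)p}\nb\le\Dimp(d)+\Dmiss(d)\le\frac{p}{\rho d+(1-\rho)p}\nb .
\end{equation}
Moreover, for every $d\ge1$,
\begin{equation}\label{eq:all}
\frac{(1-\rho)p}{\rho d+(1-\rho)p}\nb\le\E\Rimp(d)-\sigma^2\le\frac{p-\rho}{p+\rho(d-1)}\nb .
\end{equation}
\end{theorem}

Statements \eqref{eq:low}--\eqref{eq:high} make up Theorem~2.3 of \citet{ayme2024}. The upper bound in \eqref{eq:all} is a by-product of our proof. At $d=p$, for instance, it is at most $\nb/(1+\rho)$, whereas \eqref{eq:high} only gives the trivial value $\nb$.

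\paragraph{Illustration}
By the Cauchy--Schwarz inequality, $\E[x^\top A^{-1}x]\ge1/\E[v^\top Av]$ for any random vectors with $x^\top v=1$. Table~\ref{tab:tests} lists the three choices that we insert in \eqref{eq:two}. The first two use only $\E[W_jW_j^\top]=I_p/p$. The third is orthogonal to $W_2,\dots,W_d$, and so removes their contribution to $A$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\toprule
$x$ & $v$ & $\E[v^\top Av]$ & Resulting bound\\
\midrule
$e$ & $e$ & $1-\rho+\rho d/p$ & lower, any $d$\\
$W_1$ & $W_1$ & $1+\rho(d-1)/p$ & upper, any $d$\\
$W_1$ & $QW_1/\Vert QW_1\Vert^2$ & $\rho+(1-\rho)\frac{p-2}{p-d-1}$ & upper, $d\le p-2$\\
\bottomrule
\end{tabular}
\caption{The three test vectors. Here $Q$ is the orthogonal projector onto $\{W_2,\dots,W_d\}^\perp$.}
\label{tab:tests}
\end{table}

\section{Conclusion}

The low- and high-dimensional bounds on the bias of naive imputation are instances of the same inequality, and differ only in the test vector. Any other vector $v$ with $v^\top W_1=1$ and a computable value of $\E[v^\top Av]$ gives a further upper bound. The results of \citet{ayme2024} on stochastic gradient descent, general latent spaces and non-MCAR patterns are separate theorems, which we have not revisited.

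\begin{thebibliography}{99}

\bibitem[Ayme et~al.(2023)]{ayme2023}
A.~Ayme, C.~Boyer, A.~Dieuleveut, and E.~Scornet.
Naive imputation implicitly regularizes high-dimensional linear models.
In \emph{International Conference on Machine Learning}, 2023. arXiv:2301.13585.

\bibitem[Ayme et~al.(2024)]{ayme2024}
A.~Ayme, C.~Boyer, A.~Dieuleveut, and E.~Scornet.
Random features models: a way to study the success of naive imputation.
In \emph{International Conference on Machine Learning}, PMLR 235:2108--2134, 2024.
Statement numbers refer to arXiv:2402.03839.

\bibitem[Capon(1969)]{capon1969}
J.~Capon.
High-resolution frequency-wavenumber spectrum analysis.
\emph{Proceedings of the IEEE}, 57(8):1408--1418, 1969.

\bibitem[Cook and Forzani(2011)]{cook2011}
R.~D. Cook and L.~Forzani.
On the mean and variance of the generalized inverse of a singular Wishart matrix.
\emph{Electronic Journal of Statistics}, 5:146--158, 2011.

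\bibitem[Jindal et~al.(2011)]{jindal2011}
N.~Jindal, J.~G. Andrews, and S.~Weber.
Multi-antenna communication in ad hoc networks: achieving MIMO gains with SIMO transmission.
\emph{IEEE Transactions on Communications}, 59(2), 2011. arXiv:0809.5008.

\bibitem[Josse et~al.(2019)]{josse2019}
J.~Josse, N.~Prost, E.~Scornet, and G.~Varoquaux.
On the consistency of supervised learning with missing values.
arXiv:1902.06731, 2019.

\bibitem[Le~Morvan et~al.(2020)]{lemorvan2020}
M.~Le~Morvan, N.~Prost, J.~Josse, E.~Scornet, and G.~Varoquaux.
Linear predictor on linearly-generated data with missing values: non consistency and solutions.
In \emph{International Conference on Artificial Intelligence and Statistics}, 2020.

\bibitem[Mourtada and Rosasco(2022)]{mourtada2022}
J.~Mourtada and L.~Rosasco.
An elementary analysis of ridge regression with random design.
\emph{Comptes Rendus Math\'ematique}, 360, 2022. arXiv:2203.08564.

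\bibitem[Tse and Hanly(1999)]{tse1999}
D.~N.~C. Tse and S.~V. Hanly.
Linear multiuser receivers: effective interference, effective bandwidth and user capacity.
\emph{IEEE Transactions on Information Theory}, 45(2):641--657, 1999.

\bibitem[Verd\'u and Shamai(1999)]{verdu1999}
S.~Verd\'u and S.~Shamai.
Spectral efficiency of CDMA with random spreading.
\emph{IEEE Transactions on Information Theory}, 45(2):622--640, 1999.

\end{thebibliography}

\appendix

\section{Preliminary results - random matrices}

Both facts below are standard.

\begin{lemma}\label{lem:rot}
Let $M$ be a bounded random symmetric $p\times p$ matrix such that $OMO^\top$ has the law of $M$ for every orthogonal $O$. Then $\E M=\frac1p\E[\Tr M]\,I_p$.
\end{lemma}

\begin{proof}
The quadratic form of $\E M$ is constant on the unit sphere, so $\E M$ is a multiple of $I_p$. The trace identifies the multiple.
\end{proof}

Rotating all the weights by $O$ preserves their joint law. The lemma therefore applies to $A^{-1}$, to the projector $\Pi$ below, and to $W_jW_j^\top$, for which it gives $\E[W_jW_j^\top]=I_p/p$.

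\begin{lemma}\label{lem:cs}
Let $A$ be a random positive definite matrix, and let $x,v$ be random vectors, possibly depending on $A$. If $x^\top v=1$ almost surely and $\E[v^\top Av]<\infty$, then
\[
\E[x^\top A^{-1}x]\ge\frac1{\E[v^\top Av]}.
\]
\end{lemma}

\begin{proof}
Apply the Cauchy--Schwarz inequality to $1=\E\big[(A^{-1/2}x)^\top(A^{1/2}v)\big]$.
\end{proof}

\section{Proof of Section~\ref{sec:main}}\label{app:proofs}

\subsection{Proof of Proposition~\ref{prop:bench}}

Condition on $\bW$ and $P$, and let $\Pi$ be the orthogonal projector onto the span of the $W_j$ with $P_j=1$. The observed entries and $\Pi Z$ are linear functions of each other. The residual $Y-Z^\top\Pi\beta^\star=Z^\top(I_p-\Pi)\beta^\star+\epsilon$ is centered and independent of $\Pi Z$. So the Bayes predictor is $Z^\top\Pi\beta^\star$, which is linear in the observed entries, and its conditional risk is $\sigma^2+\beta^{\star\top}(I_p-\Pi)\beta^\star$.

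Almost surely $\Tr(I_p-\Pi)=(p-B)_+$, so Lemma~\ref{lem:rot} gives $\E\Rmiss(d)$. The case $\rho=1$ gives $\E R^\star(d)$. For $d<p$, use $B<p$ and $\E B=\rho d$. \qed

\subsection{Proof of Proposition~\ref{prop:exact}}

Since $\Vert W_j\Vert=1$,
\[
\E[\tilde X_j\tilde X_k\mid\bW]=\rho^2W_j^\top W_k+\rho(1-\rho)\mathbf 1_{j=k},
\qquad
\E[\tilde X_jY\mid\bW]=\rho W_j^\top\beta^\star .
\]
The coefficients $\theta_k=W_k^\top A^{-1}\beta^\star$ solve the normal equations, because
\[
\E[\tilde X_j\,\tilde X^\top\theta\mid\bW]
=\rho W_j^\top\Big(\rho\sum_kW_kW_k^\top+(1-\rho)I_p\Big)A^{-1}\beta^\star
=\rho W_j^\top\beta^\star .
\]
They are therefore optimal, and
\[
\Rimp(d)=\E[Y(Y-\tilde X^\top\theta)\mid\bW]
=\sigma^2+\beta^{\star\top}\Big(I_p-\rho\sum_jW_jW_j^\top A^{-1}\Big)\beta^\star .
\]
By the definition of $A$,
\begin{equation}\label{eq:id}
I_p-\rho\sum_jW_jW_j^\top A^{-1}=(1-\rho)A^{-1}.
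\end{equation}
By Lemma~\ref{lem:rot}, the expectation of this matrix is $r(d)I_p$ for some scalar $r(d)$, whence $\E\Rimp(d)=\sigma^2+r(d)\nb$. Evaluating the right side of \eqref{eq:id} at $e$ gives the first formula in \eqref{eq:two}. Taking the trace of the left side gives the second, as the weights are exchangeable. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

If $\rho=1$, the Bayes predictor is linear, so the three risks coincide and have mean $\sigma^2+(1-d/p)_+\nb$. All the statements are then immediate. Assume now that $\rho<1$. Each of the first three steps inserts Lemma~\ref{lem:cs} in \eqref{eq:two}.

\medskip
\noindent\textbf{(First step) Lower bound.}
Take $x=v=e$. Then $\E[v^\top Av]=1-\rho+\rho d/p$, so
\[
r(d)\ge\frac{(1-\rho)p}{\rho d+(1-\rho)p}.
\]

\medskip
\noindent\textbf{(Second step) Upper bound in any dimension.}
Take $x=v=W_1$. As $\E[(W_1^\top W_j)^2]=1/p$ for $j\ne1$, we have $\E[v^\top Av]=1+\rho(d-1)/p$, so
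\[
r(d)\le1-\frac{\rho d}{p+\rho(d-1)}=\frac{p-\rho}{p+\rho(d-1)}\le\frac{p}{\rho d+(1-\rho)p}.
\]
The first two steps prove \eqref{eq:all}. They also prove \eqref{eq:high}, since $\E R^\star(d)=\sigma^2$ for $d\ge p$.

\medskip
\noindent\textbf{(Third step) Upper bound for $d\le p-2$.}
Let $Q$ be the orthogonal projector onto $\{W_2,\dots,W_d\}^\perp$, which almost surely has rank $p-d+1\ge3$. Take $x=W_1$ and $v=QW_1/\Vert QW_1\Vert^2$. Then $v^\top W_1=1$ and $v^\top W_j=0$ for $j\ge2$, so
\[
v^\top Av=\rho+(1-\rho)\Vert QW_1\Vert^{-2}.
\]
Write $W_1=G/\Vert G\Vert$, with $G\sim\mathcal N(0,I_p)$ independent of the other weights. Then $\Vert G\Vert$ is independent of $(W_1,Q)$, and $\Vert QG\Vert^2=\Vert G\Vert^2\Vert QW_1\Vert^2$ has law $\chi^2_{p-d+1}$. Since $\E[1/\chi^2_m]=1/(m-2)$ for $m\ge3$,
\[
\E\big[\Vert QW_1\Vert^{-2}\big]=\frac{\E\big[\Vert QG\Vert^{-2}\big]}{\E\big[\Vert G\Vert^{-2}\big]}=\frac{p-2}{p-d-1},
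\qquad\text{so}\qquad
\E[v^\top Av]=\frac{p-\rho(d-1)-2}{p-d-1}.
\]
Therefore
\begin{equation}\label{eq:third}
r(d)\le1-\frac{\rho d}{p}\cdot\frac{p-d-1}{p-\rho(d-1)-2}
=\frac{p-\rho d}{p}+(1-\rho)\,c_d\,\frac dp .
\end{equation}

\medskip
\noindent\textbf{(Fourth step) Conclusion.}
The last expression in \eqref{eq:third} also bounds $r(d)$ when $d=p-1$. Indeed, it equals $1$ if $p\ge3$ and $1-\rho/2$ if $p=2$, and the second step covers both cases.

Setting coefficients to zero shows that $\Rimp(d)\le\Rimp(k)$ for $k\le d$. Applying the bound with $k$ features, for each $k\in[d]$, gives \eqref{eq:low}. Taking $k=d$ and subtracting $\E\Rmiss(d)-\sigma^2=\frac{p-\rho d}{p}\nb$ gives the inequality in \eqref{eq:lowdelta}. The equality there is the value of $\Dmiss(d)$ in Proposition~\ref{prop:bench}. \qed

\end{document}
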